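\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\eps{{\varepsilon}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Sharp exponential integrability for Burgers equation]{Sharp exponential
integrability of the solution to the stochastic Burgers equation driven by rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^x_t$ solve the stochastic Burgers equation on $(0,1)$ with Dirichlet
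conditions, initial datum $x\in L^2(0,1)$ and noise $(-\Delta)^\gamma \mathrm dW_t$,
$\gamma\in[0,1/4)$. De Vecchi, Jan\'ak and Priola proved that the $L^2$-norm of
$X^x_t$ has at most Gaussian tails. We show that the correct exponent is three and we
identify the critical constant:
\[
\E\Big[\exp\Big(\lambda\sup_{t\in[0,T]}\|X^x_t\|^3_{L^2(0,1)}\Big)\Big]
\]
is finite for $\lambda<\lambda_{\gamma,2}$ and infinite for $\lambda>\lambda_{\gamma,2}$.
The number $\lambda_{\gamma,2}\in(0,\infty)$ is the value of an inviscid control problem
and does not depend on $x$ or $T$. For space-time white noise it equals $1/\sqrt{12}$.
We also find the order of the logarithmic tail of every $L^p$-norm, $1\le p\le\infty$,
at positive times uniformly in $x$, and under the invariant measure.
\end{abstract}

\maketitle

\noindent{\small{\it Keywords:} Stochastic Burgers equation; space-time white noise;
cubic exponential moments; Oleinik estimate; invariant measure.}

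\section{Introduction}

We study the large values of the solution $X=X^x$ of
\begin{equation}\label{eq:Burgers}
\begin{cases}
\mathrm dX_t=\Delta X_t\dd t+\frac12\partial_\xi(X_t^2)\dd t+(-\Delta)^\gamma\dd W_t,\\
X_0=x,\qquad X_t|_{\partial\Lambda}=0,\quad 0<t\le T.
\end{cases}
\end{equation}
Here $\Lambda=(0,1)$, $x\in H:=L^2(\Lambda)$, $W$ is a cylindrical Wiener process on $H$
and $\gamma\in[0,1/4)$. The value $\gamma=0$ gives space-time white noise, and at
$\gamma=1/4$ the solution ceases to be a function.

Our aim is to determine how much exponential integrability $X$ has. We prove that there is
$\lambda_{\gamma,2}\in(0,\infty)$ such that, for all $x\in H$ and $T>0$,
\begin{equation}\label{eq:intro}
\E\Big[\exp\Big(\lambda\sup_{t\in[0,T]}\|X^x_t\|_{L^2(\Lambda)}^3\Big)\Big]
\ \begin{cases}<\infty&\text{if }\lambda<\lambda_{\gamma,2},\\
=\infty&\text{if }\lambda>\lambda_{\gamma,2}\end{cases}
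\end{equation}
(the full statement is Theorem \ref{thm:main}). The constant is given by the variational
formula \eqref{eq:kappa}. For white noise we solve the variational problem (Proposition
\ref{prop:value}), and we obtain
\[
\P\Big(\sup_{t\in[0,T]}\|X^x_t\|_{L^2(\Lambda)}>R\Big)
=\exp\Big(-(1+o(1))\frac{R^3}{\sqrt{12}}\Big),\qquad R\to\infty .
\]
We also treat all Lebesgue norms. Put $p_\gamma=3/(4\gamma)\in(3,\infty]$. By Theorems
\ref{thm:main} and \ref{thm:Lp}, uniformly in $x\in H$,
\[
-\log\P\big(\|X^x_T\|_{L^p(\Lambda)}>R\big)\
\begin{cases}
\sim\lambda_{\gamma,p}R^3,&1\le p<p_\gamma,\\
\asymp R^{(3-4\gamma)/(1-1/p)},&\gamma>0,\ p_\gamma\le p\le\infty,\\
\asymp R^3/(\log R)^2,&\gamma=0,\ p=\infty .
\end{cases}
\]
The invariant measure has the same tails (Corollary \ref{cor:inv}). We do not decide the
case $\lambda=\lambda_{\gamma,2}$ of \eqref{eq:intro}.

The closest earlier work is that of De Vecchi, Jan\'ak and Priola. They proved
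\cite[Theorem 3.12]{DJP} that
\begin{equation}\label{eq:DJP}
\E\Big[\exp\Big(\lambda\sup_{t\in[0,T]}\|X^x_t\|_{L^2(\Lambda)}^2\Big)\Big]<\infty
\quad\text{for small }\lambda>0,
\end{equation}
and deduced a Gaussian bound for the invariant measure. Before that, \eqref{eq:DJP} was
available for trace class noise (see \cite{DP}), and polynomial moments were available for
white noise \cite{DPD}. More recently Bai, Feng and Zhao \cite{BFZ} obtained Gaussian norm
estimates with rough noise and applied them to stationary large deviations. See also
\cite{LS} for moment bounds through the Cole--Hopf transformation, and \cite{Ji} for
a-priori estimates for singular fractional Burgers equations. We know of no earlier proof
that the tails in \eqref{eq:Burgers} are lighter than Gaussian. Of course
\eqref{eq:intro} gives \eqref{eq:DJP} for every $\lambda$.

The exponent three is familiar in Burgers turbulence. For a spatially smooth force,
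Balkovsky, Falkovich, Kolokolov and Lebedev \cite{BFKL} predicted it for the one-point
distribution by a formal saddle-point computation. A velocity of size $R$ survives for a
time $1/R$, so it must be created by a force of size $R^2$, at a cost $R^3$. For smooth
forces, moment bounds independent of the initial datum follow from Oleinik's one-sided
estimate; see \cite{Bor}. That estimate needs a spatial derivative of the force, which we
do not have. The last two lines of the display for $L^p$-norms show that roughness can
change the answer.

As in \cite{DJP}, we reduce the upper bounds to a deterministic estimate for the equation
with an extra force $(-\Delta)^\gamma f$, $f\in L^2(0,T;H)$. The reduction in \cite{DJP}
uses the Bou\'e--Dupuis formula; we use Borell's inequality, in the manner of \cite{FO}.
The energy method bounds the solution by $\|f\|$, and we need $\|f\|^{2/3}$. To gain this
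power we split the force into three parts, in a way that depends on a length scale and on a
height. The first part is handled by Oleinik's estimate \cite{Ol}, the second by the maximum
principle for the primitive of the solution, and the third by $L^1$-contraction \cite{Kr}.
The splitting is modelled on the proof of the Marcinkiewicz theorem and on nonlinear
interpolation \cite{Ta}. Different Besov estimates of cubic type for the Burgers equation
are proved in \cite{GP,GJO} by interaction identities. The value $1/\sqrt{12}$ requires a
second argument, based on a Lyapunov function for an upwind discretization.

The paper is arranged as follows. Section \ref{sec:prelim} contains notation and classical
tools. In Section \ref{sec:main} we prove the a-priori estimates, introduce the control
problem and prove the main theorem. Section \ref{sec:further} deals with large $p$, with
the invariant measure and with singular drifts. The white noise constant is computed in
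Section \ref{sec:value}. The Appendix proves an approximation lemma.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
Let $A$ be the Dirichlet Laplacian on $\Lambda$, let $e_k=\sqrt2\sin(k\pi\xi)$, and let
$\pi_l$ be the orthogonal projection onto $H_l=\operatorname{span}(e_1,\dots,e_l)$. We write
$\|f\|$, without subscript, for the norm of $L^2(I;H)$, where $I$ is the time interval on
which $f$ is defined. Constants $C$ may depend on $\gamma$ and change from line to line;
other dependences are indicated. We put $a^\pm=\max(\pm a,0)$ and
\[
\beta=\tfrac12-2\gamma\in(0,\tfrac12],\qquad\text{so that}\quad 2\beta+4\gamma=1 .
\]

Elements of $H$ are identified with odd functions on $\T=\R/2\mathbb Z$. The norm
$\|\cdot\|_p$ is that of $L^p(\T,\mathrm d\xi/2)$; on odd functions it is the norm of
$L^p(\Lambda)$. For $G=\sum_{n\ne0}\hat G(n)e^{i\pi n\xi}$ we set
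$\|G\|_{H^s}^2=\sum|\pi n|^{2s}|\hat G(n)|^2$, and we recall that
$H^{1-2\gamma}\subset C^\beta(\T)$. For $f\in H$, let $G_f$ be the even function of mean zero
with $\partial_\xi G_f=(-A)^\gamma f$. By Parseval and Cauchy--Schwarz,
\begin{equation}\label{eq:Gf}
\|G_f\|_{H^{1-2\gamma}}=\|f\|_2,\qquad \|G_f-G_{\pi_lf}\|_\infty\le Cl^{-\beta}\|f\|_2 .
\end{equation}

For $\phi\in L^1(\T)$ of mean zero, let $|\phi|_*=\sup_I|\int_I\phi\dd\xi|$, the supremum
being over intervals. This is the oscillation of a primitive of $\phi$. Define
\begin{gather*}
Q_j\phi(\xi)=2^j\int_\xi^{\xi+2^{-j}}\phi\quad(j\ge-1),\\
D_j\phi=Q_j\phi-Q_{j-1}\phi=\tfrac12\big(Q_j\phi-Q_j\phi(\cdot+2^{-j})\big)\quad(j\ge0).
\end{gather*}
Then $Q_{-1}\phi=0$ and
\begin{equation}\label{eq:Q}
\begin{gathered}
\|D_j\phi\|_\infty\le\|Q_j\phi\|_\infty\le2^j|\phi|_*\le2^j\|\phi\|_1,\\
\|D_j\phi\|_1\le\|\phi\|_1,\qquad\|\phi\|_p=\sup_j\|Q_j\phi\|_p .
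\end{gathered}
\end{equation}
In particular every $\|\cdot\|_p$ is lower semicontinuous with respect to $|\cdot|_*$.

\subsection{Two Gaussian inequalities}
Fix $T>0$. Let $\mathcal E$ be the space of continuous functions on $[0,T]\times[0,1]$ which
vanish for $t=0$ and for $\xi\in\{0,1\}$, with the supremum norm. Set
\[
z(t)=\int_0^te^{(t-s)A}(-A)^\gamma\dd W_s,\qquad
\cJ f(t)=\int_0^te^{(t-s)A}(-A)^\gamma f(s)\dd s .
\]
The Cauchy--Schwarz inequality in each Fourier mode gives
\begin{equation}\label{eq:maxreg}
\Big\|\int_a^te^{(t-s)\Delta}\partial_\xi G(s)\dd s\Big\|_{H^{1-2\gamma}}^2
\le\int_a^t\|G(s)\|^2_{H^{1-2\gamma}}\dd s,
\end{equation}
so $\cJ:L^2(0,T;H)\to\mathcal E$ is bounded. The process $z$ is a centred Gaussian element of
$\mathcal E$ (see \cite[Remark 3.1]{DJP}). Its Cameron--Martin space consists of the functions
$\cJ f$, with norm $\|f\|$. Choose $K=K_T$ so that the ball
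$\cB=\{\zeta\in\mathcal E:\|\zeta\|_\infty\le K\}$ satisfies $\P(z\in\cB)\ge1/2$.

\begin{proposition}\label{prop:gauss}
{\rm(i)} Let $\varrho>0$. Outside an event of probability at most $e^{-\varrho^3/2}$, we
have $z=\zeta+\cJ f$ for some $\zeta\in\cB$ and some $f$ with $\|f\|^2\le\varrho^3$.

{\rm(ii)} For every $f\in L^2(0,T;H)$, $\P(z-\cJ f\in\cB)\ge\frac12e^{-\|f\|^2/2}$.
\end{proposition}

\begin{proof}
Borell's inequality \cite{Bo} says that a set of Gaussian measure at least $1/2$, enlarged by
the Cameron--Martin ball of radius $r$, has inner measure at least $1-e^{-r^2/2}$. This is
(i). Part (ii) follows from the Cameron--Martin formula, the symmetry of $\cB$ and
$\cosh\ge1$.
\end{proof}

\subsection{Comparison principles}
We call a function on $[a,b]\times\T$ \emph{regular} if it lies in $C([a,b];C^k(\T))$ for
every $k$. For $\nu>0$, regular $\zeta,P$ and smooth $v(a)$, the equation
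\begin{equation}\label{eq:det}
\partial_tv=\nu\partial_\xi^2v+\partial_\xi\big(\tfrac12(v+\zeta)^2+P\big)
\end{equation}
has a unique regular solution. Indeed, the mean of $v$ is conserved and can be absorbed in
$\zeta$, and then $v=2\nu\partial_\xi\log\psi$ with
$\partial_t\psi=\nu\partial_\xi^2\psi+\zeta\partial_\xi\psi+(2\nu)^{-1}(\frac12\zeta^2+P)\psi$.
We call $P$ the \emph{potential}. Unless we say otherwise, $\nu=1$ and $\zeta=0$.

\begin{lemma}\label{lem:comp}
Let $v,\tilde v$ solve \eqref{eq:det} on $[a,b]$ with the same $\nu,\zeta$ and with
potentials $P,\tilde P$. Put $w=v-\tilde v$.

{\rm(i)} $\|w(b)^\pm\|_1\le\|w(a)^\pm\|_1+\int_a^b\|(\partial_\xi(P-\tilde P))^\pm\|_1\dd t$.

{\rm(ii)} If $w$ has mean zero, then $|w(b)|_*\le|w(a)|_*+2\int_a^b\|P-\tilde P\|_\infty\dd t$.

{\rm(iii)} If $\zeta=0$ and $|\partial_\xi^2P|\le B^2$ with $B\ge0$, then
$\partial_\xi v(b)\ge-(b-a)^{-1}-B$.
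\end{lemma}

\begin{proof}
With $c=\zeta+(v+\tilde v)/2$ we have
$\partial_tw=\nu\partial_\xi^2w+\partial_\xi(cw)+\partial_\xi(P-\tilde P)$. The homogeneous
equation preserves positivity and mass, so Duhamel's formula gives (i). A suitable primitive
$h$ of $w$ solves $\partial_th=\nu\partial_\xi^2h+c\,\partial_\xi h+P-\tilde P$, and the
maximum principle gives (ii). Finally $y=\partial_\xi v$ solves
$\partial_ty=\nu\partial_\xi^2y+v\partial_\xi y+y^2+\partial_\xi^2P$. The function
$-(t-a)^{-1}-B$ is a subsolution which tends to $-\infty$ as $t\downarrow a$, whence (iii).
\end{proof}

\section{A-priori estimates and exponential integrability of Burgers equation}\label{sec:main}

\subsection{The pathwise equation}
For $x\in H$ and $\zeta\in\mathcal E$, the equation
\[
u(t)=e^{tA}x+\frac12\int_0^te^{(t-s)A}\partial_\xi\big(u(s)^2\big)\dd s+\zeta(t)
\]
has a unique solution $u=\cS(x,\zeta)\in C([0,T];H)$, whose norm is bounded in terms of $T$,
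$\|x\|_2$ and $\|\zeta\|_\infty$. This is the pathwise construction of \cite{DPDT}; see also
\cite[Appendix B]{DJP}. The mild solution of \eqref{eq:Burgers} is $X^x=\cS(x,z)$. The bound
$\|e^{tA}\partial_\xi\phi\|_2\le Ct^{-3/4}\|\phi\|_1$ and the singular Gronwall lemma show
that $\cS$ is continuous. Hence $\|\cS(x,\zeta)(t)\|_p$ is lower semicontinuous in
$(x,\zeta)$, and the suprema over $x$ and $t$ taken below are measurable.

\begin{remark}\label{rem:regular}
Call $(x,\zeta,f)$ a \emph{regular triple} if, for some $l$, we have $x\in H_l$ and
$\zeta,f\in C([0,T];H_l)$, with $\zeta(0)=f(0)=0$. Every element of
$H\times\cB\times L^2(0,T;H)$ is a limit of regular triples with no larger
$\|\zeta\|_\infty$ and $\|f\|$ (for $\zeta$ use Fej\'er means). It is therefore enough to
prove our estimates on $\cS(x,\zeta+\cJ f)$ for regular triples. For these,
$v=\cS(x,\zeta+\cJ f)-\zeta$ is the regular solution of \eqref{eq:det} with this $\zeta$,
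with $P=G_f$ and with $v(0)=x$. \qed
\end{remark}

Let $\varrho\ge3$. A \emph{$\varrho$-solution} on $[a,b]$ is a regular solution of mean zero of
\[
\partial_tv=\partial_\xi^2v+\partial_\xi\big(\tfrac12v^2+G+E\big),
\]
where $G$ and $E$ are regular, $G(t)$ is a trigonometric polynomial of mean zero and of
bounded degree, and
\begin{equation}\label{eq:rho}
\int_a^b\|G\|_{H^{1-2\gamma}}^2\dd t\le\varrho^3,\qquad |E|\le\varrho^{1/4}|v|+2\varrho^{7/4}.
\end{equation}
We do not require $v$ to be odd. The class is preserved by the reflection
$v\mapsto-v(t,-\xi)$.

If $\varrho\ge\varrho_1:=\max(3,K^4)$, $\zeta\in\cB$ and $\|f\|^2\le\varrho^3$, then the
function $v$ of Remark \ref{rem:regular} is a $\varrho$-solution on $[0,T]$, with $G=G_f$ and
$E=v\zeta+\zeta^2/2$. When $x=0$ we may extend all functions by zero to negative times, and
$v$ becomes a $\varrho$-solution on $[a,T]$ for every $a<0$.

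\subsection{A-priori estimates}
The next proposition replaces Oleinik's estimate when the force is rough.

\begin{proposition}\label{prop:scale}
Let $v$ be a $\varrho$-solution on $[t-\theta,t]$, with $|E|\le N^2$ for some $N\geq0$, and put
$F=\int_{t-\theta}^t\|G\|^2_{H^{1-2\gamma}}\dd s$. There are functions $d_j\ge0$ and numbers
$c_j\ge0$, $j\ge0$, such that $\sum_jc_j\le CF$ and
\[
D_jv(t)\le C\big(2^{-j}\theta^{-1}+N\big)+d_j,\qquad
\|d_j\|_3^3\le C2^{-2\beta j}c_j,\qquad\|d_j\|_\infty^3\le C2^{4\gamma j}c_j .
\]
\end{proposition}

\begin{proof}
Fix $j$, and let $\sigma\ge\sigma_j:=2^{-j}\theta^{-1}+N$.

{\it Step 1: splitting of the potential.}
Write $G=\sum_{k\ge0}G^k$, where $G^k$ contains the frequencies $2^k\le|n|<2^{k+1}$. Let $V_k$
be a de la Vall\'ee Poussin kernel of degree at most $2^{k+2}$ with $V_k*G^k=G^k$. By
Bernstein's inequality, $\|\partial_\xi^iV_k\|_1\le C2^{ik}$ for $i=0,1,2$. Put
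\[
w_k=2^{3(j-k)/2}\quad(k\le j),\qquad w_k=2^{-\beta(k-j)}\quad(k>j).
\]
Let $\bar G^k=\max(-w_k\sigma^2,\min(G^k,w_k\sigma^2))$. Then $G=P_1+P_2+P_3$, where
\[
P_1=\sum_{k\le j}V_k*\bar G^k,\qquad P_2=\sum_{k>j}V_k*\bar G^k,\qquad
P_3=\sum_kV_k*(G^k-\bar G^k).
\]
These are finite sums of regular functions. They satisfy
\begin{gather*}
|\partial_\xi^2P_1|\le C2^{2j}\sigma^2,\qquad|P_2|\le C\sigma^2,\\
\int_{t-\theta}^t\|\partial_\xi P_3\|_1\dd s\le
r(\sigma):=C\sum_k2^k\int_{t-\theta}^t\big\|(|G^k|-w_k\sigma^2)^+\big\|_1\dd s .
\end{gather*}
The last formula defines a nonincreasing function $r$ on $(0,\infty)$. Set
\[
b_k=2^{(1+2\beta)k}\int_{t-\theta}^t\|G^k\|_2^2\dd s,\qquad c_j=\sum_k2^{-\beta|k-j|}b_k .
\]
Since $1+2\beta=2(1-2\gamma)$, we have $\sum_jc_j\le C\sum_kb_k\le CF$. Now
$\int_0^\infty(|g|-w\sigma^2)^+\sigma\dd\sigma=g^2/(4w)$, and
$2^{2\beta(j-k)}w_k^{-1}\le2^{-\beta|k-j|}$ because $\beta\le1/2$. Hence
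\begin{equation}\label{eq:r}
\int_0^\infty r(\sigma)\sigma\dd\sigma\le C\sum_k2^{-2\beta k}w_k^{-1}b_k\le C2^{-2\beta j}c_j .
\end{equation}
By monotonicity it follows that $r(\sigma)\le C\sigma^{-2}2^{-2\beta j}c_j$.

{\it Step 2: three comparisons.}
Let $\tau=2^{-j}/\sigma\le\theta$. On $[t-\tau,t]$ let $v_1$ and $v_2$ solve \eqref{eq:det}
with potentials $P_1$ and $P_1+P_2+E$, both starting from $v(t-\tau)$. Here $E$ is regarded as
a given function, and $|E|\le\sigma^2$. Parts (iii), (ii) and (i) of Lemma \ref{lem:comp}
give, in this order,
\[
\partial_\xi v_1(t)\ge-C2^j\sigma,\qquad|v_2(t)-v_1(t)|_*\le C\tau\sigma^2=C2^{-j}\sigma,\qquad
\|v(t)-v_2(t)\|_1\le r(\sigma).
\]
By the definition of $D_j$ and \eqref{eq:Q}, the first two bounds imply
$D_jv_2(t)\le C_1\sigma$, with $C_1$ depending only on $\gamma$. The third then gives, for all
$\sigma\ge\sigma_j$,
\begin{equation}\label{eq:level}
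\|(D_jv(t)-C_1\sigma)^+\|_1\le r(\sigma),\qquad\|(D_jv(t)-C_1\sigma)^+\|_\infty\le2^jr(\sigma).
\end{equation}

{\it Step 3: integration over the heights.}
Put $d_j=(D_jv(t)-C_1\sigma_j)^+$. By \eqref{eq:level} and \eqref{eq:r},
\[
\|d_j\|_3^3=6C_1^2\int_{\sigma_j}^\infty(\sigma-\sigma_j)\,\|(D_jv(t)-C_1\sigma)^+\|_1\dd\sigma
\le C2^{-2\beta j}c_j .
\]
Moreover $d_j\le C_1(\sigma-\sigma_j)+C\sigma^{-2}2^{4\gamma j}c_j$ for every $\sigma\ge\sigma_j$.
We conclude by taking $\sigma=\sigma_j+(2^{4\gamma j}c_j)^{1/3}$.
\end{proof}

We now sum over the scales. Define
\[
M_\varrho=\varrho^{3/(3-4\gamma)}\quad\text{if }\gamma>0,\qquad
M_\varrho=\varrho(\log\varrho)^{2/3}\quad\text{if }\gamma=0 .
\]
For $\varrho\ge3$ we have $\varrho\le M_\varrho\le\varrho^{3/2}\le M_\varrho^{1+\beta}$. Also
$M_\varrho=o(\varrho^{3/2})$ as $\varrho\to\infty$.

\begin{theorem}\label{thm:apriori}
Let $v$ be a $\varrho$-solution on $[a,b]$ and let $t\in(a,b]$.

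{\rm(i)} $\|v(t)\|_\infty\le C\big((t-a)^{-1}+M_\varrho\big)$.

{\rm(ii)} If $t\ge a+2/\varrho$, $1\le q\le p_\gamma$ and $q<\infty$, then
$\|v(t)\|_q\le C_q\varrho$.

{\rm(iii)} If $\theta\ge1/\varrho$, $t-\theta\ge a+1/\varrho$ and $m\ge-1$, then, with $F$ as
in Proposition \ref{prop:scale},
\[
\|v(t)-Q_mv(t)\|_1\le C\big(2^{-m}\theta^{-1}+\varrho^{9/10}+2^{-2\beta m/3}F^{1/3}\big).
\]
\end{theorem}

\begin{proof}
{\it Step 1: small scales.}
Suppose that $M\ge M_\varrho$ and that $|v|\le M$ on $[t-M^{-2},t]\subset[a,b]$. There
$|E|\le3M^{7/4}$. Write Duhamel's formula on this interval. The H\"older seminorm satisfies
$[e^{s\Delta}\partial_\xi^i\phi]_{C^\beta}\le Cs^{-(i+\beta)/2}\|\phi\|_\infty$ for $i=0,1$,
and the term with $G$ is controlled by \eqref{eq:maxreg}. We get
$[v(t)]_{C^\beta}\le C(M^{1+\beta}+\varrho^{3/2})\le CM^{1+\beta}$, and so
\begin{equation}\label{eq:small}
\|v(t)-Q_jv(t)\|_\infty\le CM(2^{-j}M)^\beta,\qquad j\ge0 .
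\end{equation}

{\it Step 2: proof of} (i).
Let $\omega(s)=(s-a)^{-1}+M_\varrho$. The ratio $\|v(s)\|_\infty/\omega(s)$ is continuous and
tends to zero as $s\downarrow a$. Let $L$ be its maximum on $(a,b]$, attained at $t$. We must
bound $L$, so we assume $L\ge1$. Put $M=2L\omega(t)$ and $\theta=(t-a)/2$. After a reflection
we may assume that $\max v(t)=M/2$.

On $[t-\theta,t]$ we have $|v|\le M$ and $|E|\le3M^{7/4}$. Also $M\ge LM_\varrho$ and
$\theta\ge L/M\ge M^{-2}$. By \eqref{eq:small} there is $J\ge0$ with $2^J\le CM$ such that
$\max Q_Jv(t)\ge M/4$. Since $Q_Jv=\sum_{j=0}^JD_jv$, Proposition \ref{prop:scale} yields
\begin{equation}\label{eq:boot}
\frac14\le C\Big(\frac1L+M^{-1/8}\log M+\frac1M\sum_{j=0}^J2^{4\gamma j/3}c_j^{1/3}\Big),
\qquad\sum_jc_j\le C\varrho^3 .
\end{equation}
If $\gamma>0$, the last term in the bracket is at most
$C\varrho M^{4\gamma/3-1}=C(M_\varrho/M)^{1-4\gamma/3}\le CL^{-2/3}$. If $\gamma=0$, H\"older's
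inequality bounds it by $C\varrho(\log M)^{2/3}/M$. This expression decreases in $M\ge3$, so it
is at most $C(2+\log L)^{2/3}/L$. Since also $M\ge L$, the right-hand side of \eqref{eq:boot}
is bounded by a function of $L$ and $\gamma$ which tends to zero as $L\to\infty$. Therefore
$L\le C$.

{\it Step 3: proof of} (iii).
By (i) and \eqref{eq:rho},
\begin{equation}\label{eq:E}
|v|\le C\varrho^{3/2},\qquad|E|\le C\varrho^{7/4}\qquad\text{on }[a+1/\varrho,b].
\end{equation}
By \eqref{eq:small} there is $J\le C\log\varrho$ such that $\|v(t)-Q_jv(t)\|_\infty\le1$ for all
$j\ge J$. Apply Proposition \ref{prop:scale} with $N=C\varrho^{7/8}$ and sum over $m<j\le J$.
Since $\varrho^{7/8}\log\varrho\le C\varrho^{9/10}$, we obtain for every $m\ge-1$
\begin{equation}\label{eq:onesided}
v(t)-Q_mv(t)\le C\big(2^{-m}\theta^{-1}+\varrho^{9/10}\big)+\sum_{j>m}d_j .
\end{equation}
The left-hand side has mean zero, so its $L^1$-norm is twice that of its positive part. As
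$\|d_j\|_1\le\|d_j\|_3\le C2^{-2\beta j/3}F^{1/3}$, (iii) follows.

{\it Step 4: proof of} (ii).
Take $m=-1$ and $\theta=1/\varrho$ in \eqref{eq:onesided}. By reflection, it is enough to show
that $\|\sum_jd_j\|_q\le C_q\varrho$. If $\gamma=0$ we may assume $q\ge3$, and interpolation
gives $\|d_j\|_q\le C2^{-j/q}\varrho$, which is summable.

If $\gamma>0$ we use Hedberg's argument \cite{He}. The function
$\Gamma=\sup_j2^{2\beta j/3}d_j$ satisfies $\|\Gamma\|_3^3\le C\sum_jc_j\le C\varrho^3$.
Splitting the sum where $2^{j/3}=\Gamma/\varrho$, we find
\[
\sum_jd_j\le C\sum_{j\in\mathbb Z}\min\big(2^{-2\beta j/3}\Gamma,\,2^{4\gamma j/3}\varrho\big)
\le C\,\Gamma^{4\gamma}\varrho^{1-4\gamma}.
\]
Since $4\gamma p_\gamma=3$, the right-hand side has $L^{p_\gamma}$-norm at most $C\varrho$.
\end{proof}

\subsection{The inviscid control problem}
A \emph{control} is a function $f\in C([0,S];H_l)$, where $S>0$ and $l\ge1$ are arbitrary. Let
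$u^{\nu,f}$ be the solution of \eqref{eq:det} on $[0,S]$ with viscosity $\nu$, potential $G_f$
and initial value $0$. The following lemma is of a classical type, and is proved in the Appendix.

\begin{lemma}\label{lem:inviscid}
Let $f$ be a control and $L=\int_0^S\|(-A)^\gamma f\|_\infty\dd t$. There is an even Lipschitz
function $h^f$ on $\T$ such that $U^f:=\partial_\xi h^f$ satisfies
\[
|u^{\nu,f}(S)-U^f|_*\le CL\sqrt{\nu S},\qquad\nu>0 .
\]
For each integer $N\ge1$ the problem
\begin{equation}\label{eq:scheme}
\partial_th(t,\xi)=\frac{N^2}2\sum_\pm\Big[\big(h(t,\xi\pm\tfrac1N)-h(t,\xi)\big)^+\Big]^2
+G_f(t,\xi),\qquad h(0)=0,
\end{equation}
has a unique solution $h_N\in C^1([0,S];C(\T))$. It is even, and $h_N(S)\to h^f$ uniformly.
\end{lemma}

Thus $U^f$ is the state at time $S$ of the vanishing viscosity solution of
$\partial_tU=\frac12\partial_\xi(U^2)+(-A)^\gamma f$, $U(0)=0$. For $1\le p<p_\gamma$ we define
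\begin{equation}\label{eq:kappa}
\kappa_p=\sup\big\{\|U^f\|_p:\ f\text{ a control},\ \|f\|\le1\big\},\qquad
\lambda_{\gamma,p}=\frac1{2\kappa_p^3}.
\end{equation}
For $r>0$ let $f_r(t)=r^2f(rt)$, $t\in[0,S/r]$. Then
\begin{equation}\label{eq:scaling}
u^{r\nu,f_r}(t)=r\,u^{\nu,f}(rt),\qquad U^{f_r}=rU^f,\qquad\|f_r\|^2=r^3\|f\|^2 .
\end{equation}

\begin{lemma}\label{lem:kappa}
We have $0<\kappa_p<\infty$, and $\|U^f\|_p\le\kappa_p\|f\|^{2/3}$ for every control $f$.
\end{lemma}

\begin{proof}
For $f(t)=te_1$ the maximum principle gives $|u^{\nu,f}|\le CS^2$. Testing the equation with
$e_1$ and letting $\nu\to0$, we get $\int_\Lambda U^fe_1=\frac12\pi^{2\gamma}S^2+O(S^5)$. This is
positive for small $S$, so $\kappa_p>0$.

Next let $\|f\|\le1$ and $f(0)=0$. Extended by zero to negative times, $u^{1,f_\varrho}$ is a
$\varrho$-solution. Theorem \ref{thm:apriori}(ii) and \eqref{eq:scaling} give
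$\|u^{1/\varrho,f}(S)\|_p\le C_p$, hence $\|U^f\|_p\le C_p$. The condition $f(0)=0$ is removed by
approximation, since $|U^f-U^g|_*\le C\sqrt S\|f-g\|$ by Lemma \ref{lem:comp}(ii). The last
assertion follows from \eqref{eq:scaling}.
\end{proof}

\begin{proposition}\label{prop:value}
If $\gamma=0$, then $\kappa_2^3=\sqrt3$. In other words, $\lambda_{0,2}=1/\sqrt{12}$.
\end{proposition}

The proof is postponed to Section \ref{sec:value}. We now show that for large $\varrho$ the
constant in Theorem \ref{thm:apriori}(ii) can be taken close to $\kappa_p$.

\begin{proposition}\label{prop:sharp}
Let $1\le p<p_\gamma$, $t_0\in(0,T]$ and $\eps\in(0,1)$. There is $\varrho_0$ such that, whenever
$\varrho\ge\varrho_0$, $x\in H$, $\zeta\in\cB$ and $\|f\|^2\le\varrho^3$, the function
$u=\cS(x,\zeta+\cJ f)$ satisfies
\begin{align}
\|u(t)\|_p&\le(\kappa_p+\eps)\varrho,&&t\in[t_0,T],\label{eq:sharp1}\\
\|u(t)\|_2&\le(\kappa_2+\eps)\varrho+C_\eps\|x\|_2,&&t\in[0,T].\label{eq:sharp2}
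\end{align}
\end{proposition}

\begin{proof}
We take a regular triple. Since $\|\zeta\|_\infty\le K$ and $\eps$ is arbitrary, it is enough to
prove the bounds for $v=u-\zeta$, with $C\eps$ in place of $\eps$.

{\it Step 1: proof of \eqref{eq:sharp1}.}
We shall choose integers $m,n,l$, in this order, and then $\varrho_0$. We use only that $v$ is a
$\varrho$-solution on $[a,t]$ with $G=G_f$ and $t-a\ge(n^2+1)/\varrho$. For $a=0$ and $t\ge t_0$
this holds when $\varrho$ is large.

Fix $q\in(p,p_\gamma)$. Theorem \ref{thm:apriori}, with $\theta=1/\varrho$, gives
\[
\|v(t)-Q_mv(t)\|_q\le2C_q\varrho,\qquad
\|v(t)-Q_mv(t)\|_1\le C\big(2^{-2\beta m/3}+\varrho^{-1/10}\big)\varrho .
\]
By interpolation we can fix $m$ so that $\|v(t)-Q_mv(t)\|_p\le\eps\varrho$ for large $\varrho$.

Divide $[t-n^2/\varrho,t]$ into $n$ intervals of length $n/\varrho$. On one of them the integral
of $\|f(s)\|_2^2$ is at most $\varrho^3/n$. Let $t_1$ be its right endpoint. By Theorem
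\ref{thm:apriori}(iii), applied with $Q_{-1}$ and $\theta=n/\varrho$,
\[
|v(t_1)|_*\le\|v(t_1)\|_1\le C\big(n^{-1/3}\varrho+\varrho^{9/10}\big).
\]
Consider the control $g(s)=\pi_lf(t_1+s)$ on $[0,S]$, where $S=t-t_1\le n^2/\varrho$. (If $S=0$,
read $u^{1,g}=U^g=0$.) By Lemma \ref{lem:comp}(ii), \eqref{eq:E} and \eqref{eq:Gf},
\[
|v(t)-u^{1,g}(S)|_*\le|v(t_1)|_*+CS\varrho^{7/4}+Cl^{-\beta}S^{1/2}\varrho^{3/2}.
\]
In Lemma \ref{lem:inviscid} we have $L\le C_lS^{1/2}\varrho^{3/2}$, so
$|u^{1,g}(S)-U^g|_*\le C_ln^2\varrho^{1/2}$. Altogether
\[
|v(t)-U^g|_*\le C\big(n^{-1/3}+nl^{-\beta}\big)\varrho+C_{n,l}\,\varrho^{9/10}.
\]
Choose $n$, then $l$, then $\varrho_0$, so that this is at most $2^{-m}\eps\varrho$. By
\eqref{eq:Q} and Lemma \ref{lem:kappa},
\[
\|v(t)\|_p\le\|Q_mU^g\|_p+2\eps\varrho\le(\kappa_p+2\eps)\varrho .
\]

Let $v^0$ correspond to the triple $(0,\zeta,f)$. For it we can take $a$ arbitrarily negative,
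so the same argument with $p=2$ gives
\begin{equation}\label{eq:v0}
\|v^0(t)\|_2\le(\kappa_2+2\eps)\varrho\qquad\text{for all }t\in[0,T].
\end{equation}

{\it Step 2: constant initial data.}
For $\ell>0$ let $w_\ell$ solve \eqref{eq:det} on $\T$ with our $\zeta$, with $P=G_f$ and with
$w_\ell(0)\equiv\ell$. We claim that, for large $\varrho$,
\begin{equation}\label{eq:const}
\|(w_\ell(t)-2\ell)^+\|_1\le C\varrho^3\ell^{-2},\qquad\ell>0,\ t\in[0,T].
\end{equation}
Put $\tilde w(t,\xi)=w_\ell(t,\xi-\ell t)-\ell$ and $\tilde\zeta(t,\xi)=\zeta(t,\xi-\ell t)$. Then
$\tilde w$ is a $\varrho'$-solution with $\varrho'=\max(\varrho,\ell^{2/3})$,
\[
G(t,\xi)=G_f(t,\xi-\ell t),\qquad E=(\tilde w+\ell)\tilde\zeta+\tilde\zeta^2/2,
\]
and it extends by zero to negative times. If $\ell\le\varrho^{3/2}$, then $\varrho'=\varrho$, and
the left-hand side of \eqref{eq:const} is at most
$\ell^{-2}\|\tilde w(t)\|_3^3\le C\varrho^3\ell^{-2}$. If $\ell>\varrho^{3/2}$, then
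$\|\tilde w\|_\infty\le CM_{\ell^{2/3}}=o(\ell)$, so the left-hand side vanishes when $\varrho$ is
large.

{\it Step 3: proof of \eqref{eq:sharp2}.}
Lemma \ref{lem:comp}(i), applied to $v$ and $w_\ell$, and \eqref{eq:const} give
\[
\|(v(t)-2\ell)^+\|_1\le\|(x-\ell)^+\|_1+C\varrho^3\ell^{-2}.
\]
Integrate over $\ell\ge\ell_0:=\varrho/\eps^2$. Since $v$ and $x$ are odd, we obtain
\[
\|(|v(t)|-2\ell_0)^+\|_2^2\le2\|x\|_2^2+C\eps^2\varrho^2 .
\]
The same lemma gives $\|v(t)-v^0(t)\|_1\le\|x\|_1$. We have the pointwise inequality
\[
|v|\le|v^0|+(2\ell_0|v-v^0|)^{1/2}+(|v|-2\ell_0)^+ .
\]
The middle term has $L^2$-norm at most
$(2\ell_0\|x\|_2)^{1/2}\le\eps\varrho+\eps^{-3}\|x\|_2$. We conclude by \eqref{eq:v0}.
\end{proof}

\subsection{Exponential estimates on $X^x_t$}
The lower bounds all come from the next lemma.

\begin{lemma}\label{lem:track}
There is $C_0=C_0(\gamma,T)$ with the following property. Let $\varrho\ge\varrho_1$ and
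$0<\tau\le T/2$. Suppose that $f\in L^2(0,T;H)$ vanishes on $[0,T-\tau]$ and that
$\|f\|^2\le\varrho^3$. Put $w=\cS(0,\cJ f)$. Then, for every $x\in H$,
\[
\P\big(|X^x_T-w(T)|_*\le C_0(1+\tau M_\varrho)\big)\ge\tfrac12e^{-\varrho^3/2}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:gauss}(ii), it suffices to prove the inequality inside the probability
with $\cS(x,\zeta+\cJ f)(T)$ in place of $X_T^x$, for every $\zeta\in\cB$. We may assume that the
triple is regular, with $f$ still vanishing on $[0,T-\tau]$. On that interval $w=0$ and $v$ is a
$\varrho_1$-solution, so $|v(T-\tau)|_*\le C_T$ by Theorem \ref{thm:apriori}(i). On
$[T-\tau,T]$ the same theorem gives $|v\zeta+\zeta^2/2|\le C_TM_\varrho$. Now apply Lemma
\ref{lem:comp}(ii) to $v$ and $w$, with potentials $G_f+v\zeta+\zeta^2/2$ and $G_f$, and use
$|\zeta(T)|_*\le K$.
\end{proof}

Fix $t_0\in(0,T]$ and set
\[
\underline P_p(R)=\inf_{x\in H}\P\big(\|X^x_T\|_p>R\big),\qquad
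\overline P_p(R)=\P\Big(\sup_{x\in H}\sup_{t\in[t_0,T]}\|X^x_t\|_p>R\Big).
\]
Clearly $\underline P_p\le\overline P_p$.

\begin{theorem}\label{thm:main}
Let $\gamma\in[0,1/4)$ and $0<t_0\le T$, and let $\lambda_{\gamma,p}\in(0,\infty)$ be defined by
\eqref{eq:kappa}.

{\rm(i)} For $1\le p<p_\gamma$,
\[
\lim_{R\to\infty}R^{-3}\log\underline P_p(R)=\lim_{R\to\infty}R^{-3}\log\overline P_p(R)
=-\lambda_{\gamma,p}.
\]

{\rm(ii)} For every $x\in H$,
\[
\lim_{R\to\infty}R^{-3}\log\P\Big(\sup_{t\in[0,T]}\|X^x_t\|_2>R\Big)=-\lambda_{\gamma,2}.
\]

{\rm(iii)} If $0<\lambda<\lambda_{\gamma,2}$, then
\[
\E\Big[\exp\Big(\lambda\sup_{t\in[0,T]}\|X^x_t\|_2^3\Big)\Big]
\le\exp\big(C_{\lambda,T}(1+\|x\|_2^3)\big),\qquad x\in H .
\]
If $\lambda>\lambda_{\gamma,2}$, the expectation is infinite for every $x\in H$.
\end{theorem}

\begin{proof}
{\it Upper bounds.} Take $R=(\kappa_p+\eps)\varrho$. Proposition \ref{prop:gauss}(i) and
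\eqref{eq:sharp1} give, for large $R$,
\[
\overline P_p(R)\le\exp\Big(-\frac{R^3}{2(\kappa_p+\eps)^3}\Big).
\]
Put $Y=(\sup_{t\le T}\|X^x_t\|_2-C_\eps\|x\|_2)^+$. By \eqref{eq:sharp2}, $\P(Y>R)$ obeys the same
bound with $p=2$, for all $R$ beyond a threshold independent of $x$. This proves the upper bounds
in (i) and (ii). Since
$\sup_t\|X^x_t\|_2^3\le(1+\eps)Y^3+C_\eps'\|x\|_2^3$, it also proves the estimate in (iii).

{\it Lower bounds.} Let $0<k<\kappa_p$, and choose a control $g$ on $[0,S]$ with $\|g\|\le1$ and
$\|U^g\|_p>k$. For large $\varrho$ put $\tau=S/\varrho$. Let $f$ vanish before $T-\tau$ and equal
$g_\varrho(\cdot-T+\tau)$ afterwards. By \eqref{eq:scaling}, $\|f\|^2\le\varrho^3$ and
$\cS(0,\cJ f)(T)=\varrho\,u^{1/\varrho,g}(S)$. Lemmas \ref{lem:track} and \ref{lem:inviscid} show
that, with probability at least $\frac12e^{-\varrho^3/2}$,
\[
|\varrho^{-1}X^x_T-U^g|_*\le C_0\big(\varrho^{-1}+S\varrho^{-2}M_\varrho\big)+C_g\varrho^{-1/2}.
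\]
The right-hand side does not depend on $x$ and tends to zero. By the lower semicontinuity of
$\|\cdot\|_p$, we get $\underline P_p(k\varrho)\ge\frac12e^{-\varrho^3/2}$ for large $\varrho$.
Letting $k\uparrow\kappa_p$ gives the lower bound in (i), and hence the one in (ii). The last
assertion of (iii) follows from (ii).
\end{proof}

\section{Further applications}\label{sec:further}

\subsection{Tails of the $L^p$-norm for large $p$}
When $p$ is large, a large norm is produced more cheaply by a narrow peak. For
$p_\gamma\le p\le\infty$ set
\[
\Psi(R)=R^{(3-4\gamma)/(1-1/p)}\quad\text{if }\gamma>0,\qquad
\Psi(R)=R^3/(\log R)^2\quad\text{if }\gamma=0 .
\]
For $\gamma>0$ the exponent decreases from $3$ at $p=p_\gamma$ to $3-4\gamma>2$ at $p=\infty$.

\begin{theorem}\label{thm:Lp}
Let $p_\gamma\le p\le\infty$. There are $c,c'>0$ such that, for all large $R$,
\[
e^{-c'\Psi(R)}\le\underline P_p(R)\le\overline P_p(R)\le e^{-c\Psi(R)} .
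\]
\end{theorem}

\begin{proof}
{\it Step 1: upper bound.}
For large $\varrho$ and $t\ge t_0$, a $\varrho$-solution on $[0,T]$ satisfies
$\|v(t)\|_p\le CM_\varrho^{1-1/p}$. For $p=\infty$ this is Theorem \ref{thm:apriori}(i). For
$\gamma>0$ and $p=p_\gamma$ it is Theorem \ref{thm:apriori}(ii), because
$\varrho=M_\varrho^{1-1/p_\gamma}$. The other cases follow by interpolation. Remark
\ref{rem:regular} and Proposition \ref{prop:gauss}(i) give $\overline P_p(R)\le e^{-\varrho^3/2}$
for $R=CM_\varrho^{1-1/p}+K$, and $\varrho^3\asymp\Psi(R)$.

For the lower bound we prescribe a smooth function $w$, compactly supported in $\Lambda$ and
vanishing for $t\le T-\tau$. We set $g=\partial_tw-\partial_\xi^2w-w\partial_\xi w$ and
$f=(-A)^{-\gamma}g$. Then $w=\cS(0,\cJ f)$ and Lemma \ref{lem:track} applies. Below, $B$ is a large
parameter, and constants may depend on $T$ but not on $B$ or $x$.

{\it Step 2: lower bound for $\gamma>0$.}
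Take $\phi\in C_c^\infty(0,1)$ with $\int\phi=2C_0+2$, and a smooth $\chi$ with $\chi=0$ on
$(-\infty,-1]$ and $\chi(0)=1$. Put
\[
w(t,\xi)=B\,\chi\big(B^2(t-T)\big)\,\phi\big(B(\xi-\tfrac12)\big),\qquad\tau=B^{-2}.
\]
Then $|g|\le CB^3$, and $g(t)$ is supported in $I=[\frac12,\frac12+\frac1B]$. Separating the modes
$k\le B$ from the others, we get
\[
\|f(t)\|_2^2\le C\|g(t)\|_1^2\sum_{k\le B}k^{-4\gamma}+B^{-4\gamma}\|g(t)\|_2^2\le CB^{5-4\gamma}.
\]
We can therefore take $\varrho^3=CB^{3-4\gamma}$, and then $\tau M_\varrho\le C/B\le1$. On the
event of Lemma \ref{lem:track} we have $\int_IX^x_T\ge2$, so $\|X^x_T\|_p>R:=B^{1-1/p}$ by
H\"older's inequality. Finally $\varrho^3=C\Psi(R)$.

{\it Step 3: lower bound for $\gamma=0$, $p=\infty$.}
We use a logarithmic peak which travels with the flow. For $r>0$ and $y\in\R$ write
$(r,y)=s(\cos\vartheta,\sin\vartheta)$. Let $\Phi(r,y)=\chi(s)\log(1/s)$, where $\chi$ is smooth,
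$0\le\chi\le1$, $\chi=1$ near $0$, and $\chi=0$ for $s\ge1/20$. Then $|\nabla\Phi|\le C/s$,
$|\partial_y^2\Phi|\le C/s^2$, and
\[
|\Phi(r,y)-\Phi(r,0)|\le C\int_0^{|y|}\frac{\mathrm dy'}{\sqrt{r^2+y'^2}}\le C\log\frac2{\cos\vartheta}.
\]
Put $\eta(r)=\frac12+\int_0^r\Phi(r',0)\dd r'\in[\frac12,\frac7{10}]$, $\delta=B^{-1/2}$,
$\tau=1/B$, and
\[
w(t,\xi)=B\,\Phi(r,y),\qquad r=\delta+B(T-t),\quad y=\xi-\eta(r).
\]
A computation gives
\[
f=g=-B^2\big[\partial_r\Phi+\big(\Phi-\Phi(r,0)\big)\partial_y\Phi\big]-B\,\partial_y^2\Phi .
\]
Since $\mathrm dt\dd\xi=B^{-1}s\dd s\dd\vartheta$ and $s\ge\delta$,
\[
\|f\|^2\le CB^3\int_\delta^1\frac{\mathrm ds}s\int_{-\pi/2}^{\pi/2}
\Big(\log\frac2{\cos\vartheta}\Big)^2\mathrm d\vartheta+CB\delta^{-2}\le CB^3\log B=:\varrho^3 .
\]
Hence $\tau M_\varrho\le C\log B$. On $I=[\eta(\delta),\eta(\delta)+\delta]$ we have
$w(T)\ge B\log\frac1{2\delta}\ge\frac13B\log B$. On the event of Lemma \ref{lem:track}, the mean of
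$X^x_T$ over $I$ is thus at least
\[
\tfrac13B\log B-CB^{1/2}\log B>R:=\tfrac14B\log B .
\]
Since $\varrho^3\le C\Psi(R)$, the proof is complete.
\end{proof}

\subsection{Tails of the invariant measure}
Equation \eqref{eq:Burgers} has an invariant probability measure on $H$; see
\cite[Appendix A]{DJP}. The next result sharpens the Gaussian bound of \cite[Theorem 4.1]{DJP}.

\begin{corollary}\label{cor:inv}
Let $\mu$ be an invariant probability measure for \eqref{eq:Burgers}. As $R\to\infty$,
\[
-\log\mu(\|x\|_p>R)\ \begin{cases}\sim\lambda_{\gamma,p}R^3,&1\le p<p_\gamma,\\
\asymp\Psi(R),&p_\gamma\le p\le\infty.\end{cases}
\]
In particular, for $\gamma=0$ the integral $\int_H\exp(\lambda\|x\|_2^3)\,\mu(\mathrm dx)$ is finite
if $\lambda<1/\sqrt{12}$ and infinite if $\lambda>1/\sqrt{12}$.
\end{corollary}

\begin{proof}
By invariance, $\mu(\|x\|_p>R)=\int_H\P(\|X^x_T\|_p>R)\,\mu(\mathrm dx)$. This lies between
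$\underline P_p(R)$ and $\overline P_p(R)$.
\end{proof}

\begin{remark}
Let $\gamma=0$. In \cite[Section 4.3.2]{DJP} weak solutions of \eqref{eq:Burgers} with an extra
Borel drift $B_0:H\to H$ are obtained from Novikov's condition, provided that $B_0$ grows linearly
with a small slope. By Theorem \ref{thm:main}(iii), that condition holds as soon as
$\|B_0(x)\|_2\le c_0+\delta\|x\|_2^{3/2}$ with $\delta^2T<1/\sqrt3$. This covers every drift of
linear growth. \qed
\end{remark}

\section{Proof of Proposition \ref{prop:value}}\label{sec:value}

In this section $\gamma=0$.

\subsection{The inequality $\kappa_2^3\le\sqrt3$}
Let $f$ be a control on $[0,S]$ and let $h_N$ solve \eqref{eq:scheme}. Put
\[
u_i(t)=N\big(h_N(t,\tfrac iN)-h_N(t,\tfrac{i-1}N)\big),\qquad
f_i(t)=N\int_{(i-1)/N}^{i/N}f(t,\xi)\dd\xi .
\]
Then $u=(u_1,\dots,u_N)$ starts from $0$ and solves the Engquist--Osher scheme \cite{EO}
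\begin{equation}\label{eq:EO}
\dot u_i=\tfrac N2\big[(u_{i+1}^+)^2-(u_i^+)^2+(u_i^-)^2-(u_{i-1}^-)^2\big]+f_i,
\end{equation}
with $u_0=-u_1$ and $u_{N+1}=-u_N$, because $h_N$ is even and $2$-periodic.

{\it Step 1: a Lyapunov function.}
We say that $n\in\{1,\dots,N\}^N$ is \emph{admissible} for $u\in\R^N$ if
\begin{itemize}
\item[(a)] $n_i\le N+1-i$ when $u_i>0$, $\ n_i\le i$ when $u_i<0$, and $n_i=1$ when $u_i=0$;
\item[(b)] $\min(n_i,n_j)\le j-i$ whenever $i<j$ and $u_i>0>u_j$.
\end{itemize}
One may think of $n_i$ as the number of cells over which the fluid in cell $i$ has been
accelerated. Positive values move left and negative values move right, and (b) reflects the fact
that their paths cannot cross. Fix $k\ge1$ and define
\[
\mathcal V(u)=\min_{n\text{ admissible}}\ \sum_{i=1}^N\frac{|u_i|^3}{6(n_i+k)} .
\]
An entry $n_i=1$ never violates a constraint. So admissible vectors exist, and a vector admissible
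for $u$ is admissible for every $u'$ near $u$. Conversely, a vector admissible for such a $u'$
becomes admissible for $u$ if we reset its entries to $1$ at the zeros of $u$; this does not change
the sum evaluated at $u$. Hence $\mathcal V$ is continuous.

Every minimizer $n$ satisfies
\begin{equation}\label{eq:mono}
n_i\ge n_{i+1}+1\ \text{ if }u_i,u_{i+1}>0,\qquad n_i\ge n_{i-1}+1\ \text{ if }u_i,u_{i-1}<0 .
\end{equation}
Indeed, suppose that the first inequality fails, and raise $n_i$ to $n_{i+1}+1$. Condition (a) at
$i$ follows from (a) at $i+1$. If $j>i$ and $u_j<0$, then $j>i+1$ and
$\min(n_{i+1}+1,n_j)\le(j-i-1)+1$, so (b) is preserved. But the sum has decreased, a contradiction.
The second inequality is symmetric.

{\it Step 2: the derivative of $\mathcal V$.}
Fix $t$, let $n$ be a minimizer for $u(t)$, and put $m_i=n_i+k$. If $u_i>0$, then \eqref{eq:EO} and
$2ab\le a^2+b^2$ give
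\[
\frac{\mathrm d}{\mathrm dt}u_i^3\le\frac{3N}4\big[(u_{i+1}^+)^4-u_i^4\big]+3u_i^2f_i .
\]
Divide by $6m_i$ and sum over the indices with $u_i>0$. If $u_i$ and $u_{i+1}$ are both positive,
then $i<N$, and $m_i\ge m_{i+1}+1$ by \eqref{eq:mono}. Therefore
\[
\sum_{u_i>0}\frac1{6m_i}\frac{\mathrm d}{\mathrm dt}u_i^3
\le\sum_{u_i>0}\Big(-\frac{Nu_i^4}{8m_i(m_i+1)}+\frac{u_i^2f_i}{2m_i}\Big)
\le\sum_{u_i>0}\frac{m_i+1}{2Nm_i}f_i^2 .
\]
The negative entries are treated symmetrically, and the zero entries contribute nothing. Since $n$
remains admissible at nearby times, the upper right Dini derivative of $\mathcal V(u(t))$ is at most
$\frac12(1+\frac1k)N^{-1}\sum_if_i^2\le\frac12(1+\frac1k)\|f(t)\|_2^2$. This holds at every $t<S$,
and both $\mathcal V(u(t))$ and $\|f(t)\|_2$ are continuous. Hence
\begin{equation}\label{eq:V}
\mathcal V(u(S))\le\tfrac12\big(1+\tfrac1k\big)\|f\|^2 .
\end{equation}

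{\it Step 3: counting.}
Let $n$ be a minimizer for $u=u(S)$, and let $r\in\{1,\dots,N\}$. Consider the sets
\[
\{i:\ u_i>0,\ n_i>r\}\qquad\text{and}\qquad\{j-r:\ u_j<0,\ n_j>r\}.
\]
By (a) both lie in $\{1,\dots,N-r\}$, and by (b) they are disjoint. So at most $N-r$ entries of $n$
exceed $r$. This means that the $r$-th smallest entry is at most $r$, and therefore
$\sum_i(n_i+k)^2\le\sum_{r=1}^N(r+k)^2$. By H\"older's inequality,
\[
\Big(\frac1N\sum_iu_i^2\Big)^{3/2}\le\mathcal V(u)\Big(\frac{36}{N^3}\sum_{r=1}^N(r+k)^2\Big)^{1/2}.
\]
As $N\to\infty$ the last factor tends to $\sqrt{12}$. The step function with values $u_i(S)$ is the
derivative of the piecewise linear interpolant of $h_N(S)$, so it converges to $U^f$ in
$|\cdot|_*$ by Lemma \ref{lem:inviscid}. Lower semicontinuity and \eqref{eq:V} give
$\|U^f\|_2^3\le\sqrt3(1+\frac1k)\|f\|^2$. Now let $k\to\infty$.

\subsection{The inequality $\kappa_2^3\ge\sqrt3$}
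We first show that every Lipschitz function $V$ on $[0,S]\times[0,1]$ which vanishes for $t=0$ and
for $\xi\in\{0,1\}$ satisfies
\begin{equation}\label{eq:test}
\|V(S)\|_2^3\le\kappa_2^3\,\|f\|^2,\qquad f:=\partial_tV-V\partial_\xi V .
\end{equation}
Such a $V$ is a limit, both uniformly and in $H^1$, of smooth functions with compact support in
$(0,S]\times(0,1)$. So we may assume that $V$ is of this kind. Then $V$ solves \eqref{eq:det} with
viscosity $\nu$ and potential $G_f-\nu\partial_\xi V$. Compare it with $u^{\nu,\pi_lf}$ by Lemma
\ref{lem:comp}(ii), and let $\nu\to0$. By \eqref{eq:Gf},
$|U^{\pi_lf}-V(S)|_*\le Cl^{-\beta}\sqrt S\|f\|$. Lemma \ref{lem:kappa} and lower semicontinuity give
\eqref{eq:test}.

For $\delta\in(0,1/2)$ and $s\in[\delta,2/\delta]$ define
\[
Z(s,\xi)=\min\Big\{\frac{2\xi}{\max(2-s,\delta)},\ \frac{2(\sqrt\xi-\xi)}s\Big\}.
\]
The first entry is the smaller one near $\xi=0$, uniformly in $s$, so $Z$ is Lipschitz. It vanishes
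for $\xi\in\{0,1\}$. At almost every point one of three cases occurs:
\begin{itemize}
\item $Z=2\xi/(2-s)$. Then $s\le2(1-\sqrt\xi)$ and
$|\partial_sZ-Z\partial_\xi Z|=2\xi/(2-s)^2$.
\item $Z=2(\sqrt\xi-\xi)/s$. Then $s\ge2(1-\sqrt\xi)$ and
$|\partial_sZ-Z\partial_\xi Z|=2(1-\sqrt\xi)^2/s^2$.
\item $Z=2\xi/\delta$. Then $s\ge1$, $\xi\le\delta^2/s^2$ and
$|\partial_sZ-Z\partial_\xi Z|=4\xi/\delta^2\le4/s^2$.
\end{itemize}
We apply \eqref{eq:test} with $S=2/\delta-\delta$ and
\[
V(t,\xi)=-\min(1,2-\delta s)\,Z(s,\xi),\qquad s=2/\delta-t .
\]
For $s\ge1/\delta$ we have $|Z|\le C\delta$ and $|\partial_sZ|+|Z\partial_\xi Z|\le C\delta^2$. So
$|f|\le C\delta^2$ there, and this range contributes $O(\delta^3)$ to $\|f\|^2$. For $s<1/\delta$
we have $f=\partial_sZ-Z\partial_\xi Z$, and the third case contributes $O(\delta^2)$. Hence
\begin{align*}
\|f\|^2&\le\int_0^1\Big(\int_0^{2(1-\sqrt\xi)}\frac{4\xi^2}{(2-s)^4}\dd s
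+\int_{2(1-\sqrt\xi)}^\infty\frac{4(1-\sqrt\xi)^4}{s^4}\dd s\Big)\mathrm d\xi+O(\delta^2)\\
&=\int_0^1\Big(\frac{\sqrt\xi-\xi^2}6+\frac{1-\sqrt\xi}6\Big)\mathrm d\xi+O(\delta^2)
=\frac19+O(\delta^2).
\end{align*}
As $\delta\to0$, $V(S,\xi)\to-\xi$ boundedly on $(0,1)$, so $\|V(S)\|_2^3\to3^{-3/2}$. By
\eqref{eq:test}, $\kappa_2^3\ge9\cdot3^{-3/2}=\sqrt3$. \qed

\appendix
\section{Proof of Lemma \ref{lem:inviscid}}

Error bounds of this kind are well known; see \cite{CL}. We use the argument by convexity and
mollification, as in \cite{Kry}. Let $\cN$ denote either the operator
$h\mapsto\nu\partial_\xi^2h+\frac12(\partial_\xi h)^2$ or the difference operator in
\eqref{eq:scheme}. Consider
\[
\partial_th=\cN h+G_f,\qquad h(0)=0 .
\]
In the first case $\partial_\xi h=u^{\nu,f}$. In the second case this is an ordinary differential
equation in $C(\T)$ with a locally Lipschitz right-hand side.

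Each $\cN$ is convex, commutes with translations and with $\xi\mapsto-\xi$, and is unchanged when a
constant is added to $h$. Moreover $\cN\tilde h\le\cN h$ at a maximum point of $\tilde h-h$, so the
comparison principle holds. Comparison with functions of $t$ alone bounds $h$, which gives global
existence. Uniqueness shows that $h$ is even. Comparison with its translates shows that $h(t)$ is
$L$-Lipschitz.

Put $e=\nu$ in the first case and $e=L/N$ in the second. By Taylor's formula, every $L$-Lipschitz
$\phi\in C^2(\T)$ satisfies
\[
\big|\cN\phi-\tfrac12(\partial_\xi\phi)^2\big|\le e\,\|\partial_\xi^2\phi\|_\infty .
\]
Let $(\cN,h,e)$ and $(\tilde\cN,\tilde h,\tilde e)$ be any two such triples. Let $h_\delta$ be the
convolution of $h$ with a standard nonnegative mollifier supported in $[-\delta,\delta]$. Then
$|h_\delta-h|\le L\delta$ and $|\partial_\xi^2h_\delta|\le CL/\delta$. By Jensen's inequality,
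\[
\partial_th_\delta\ge\cN h_\delta+(G_f)_\delta\ge\tilde\cN h_\delta+G_f-C(e+\tilde e)L/\delta
-\delta\|\partial_\xi G_f(t)\|_\infty .
\]
The comparison principle for $\tilde\cN$ gives
$\tilde h(S)\le h(S)+2L\delta+CS(e+\tilde e)L/\delta$. Optimizing in $\delta$ and exchanging the two
triples, we obtain
\[
\|h(S)-\tilde h(S)\|_\infty\le CL\sqrt{S(e+\tilde e)} .
\]
So both families converge uniformly, as $\nu\to0$ and as $N\to\infty$, to the same even
$L$-Lipschitz function $h^f$, and $\|h(S)-h^f\|_\infty\le CL\sqrt{Se}$. Since
$|\partial_\xi\phi|_*\le2\|\phi\|_\infty$, the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{BFZ} R. Bai, C. Feng, H. Zhao, Variational exponential estimates and stationary large
deviations for SPDEs, arXiv:2611.05830.

\bibitem{BFKL} E. Balkovsky, G. Falkovich, I. Kolokolov, V. Lebedev, Intermittency of Burgers'
turbulence, Phys. Rev. Lett. 78 (1997), 1452--1455.

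\bibitem{Bo} C. Borell, The Brunn--Minkowski inequality in Gauss space, Invent. Math. 30 (1975),
207--216.

\bibitem{Bor} A. Boritchev, Sharp estimates for turbulence in white-forced generalised Burgers
equation, Geom. Funct. Anal. 23 (2013), 1730--1771.

\bibitem{CL} M. G. Crandall, P.-L. Lions, Two approximations of solutions of Hamilton--Jacobi
equations, Math. Comp. 43 (1984), 1--19.

\bibitem{DP} G. Da Prato, Kolmogorov Equations for Stochastic PDEs, Birkh\"auser, 2004.

\bibitem{DPD} G. Da Prato, A. Debussche, $m$-dissipativity of Kolmogorov operators corresponding to
Burgers equations with space-time white noise, Potential Anal. 26 (2007), 31--55.

\bibitem{DPDT} G. Da Prato, A. Debussche, R. Temam, Stochastic Burgers' equation, NoDEA 1 (1994),
389--402.

\bibitem{DJP} F. C. De Vecchi, J. Jan\'ak, E. Priola, Exponential integrability of the solution to
the stochastic Burgers equation driven by white noise, arXiv:2605.03182.

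\bibitem{EO} B. Engquist, S. Osher, One-sided difference approximations for nonlinear conservation
laws, Math. Comp. 36 (1981), 321--351.

\bibitem{FO} P. Friz, H. Oberhauser, A generalized Fernique theorem and applications, Proc. Amer.
Math. Soc. 138 (2010), 3679--3688.

\bibitem{GJO} M. Goldman, M. Josien, F. Otto, New bounds for the inhomogenous Burgers and the
Kuramoto--Sivashinsky equations, Comm. Partial Differential Equations 40 (2015), 2237--2265.

\bibitem{GP} F. Golse, B. Perthame, Optimal regularizing effect for scalar conservation laws, Rev.
Mat. Iberoam. 29 (2013), 1477--1504.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972),
505--510.

\bibitem{Ji} X. Ji, A priori estimates for singular fractional stochastic Burgers equations,
arXiv:2608.29726.

\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables,
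Math. USSR Sb. 10 (1970), 217--243.

\bibitem{Kry} N. V. Krylov, On the rate of convergence of finite-difference approximations for
Bellman's equations, St. Petersburg Math. J. 9 (1998), 639--650.

\bibitem{LS} Z. Lei, H. Su, Strong convergence rates for numerical approximations of the stochastic
Burgers equation with additive rough noise, arXiv:2611.09135.

\bibitem{Ol} O. A. Oleinik, Discontinuous solutions of non-linear differential equations, Uspekhi
Mat. Nauk 12 (1957), no. 3, 3--73.

\bibitem{Ta} L. Tartar, Interpolation non lin\'eaire et r\'egularit\'e, J. Funct. Anal. 9 (1972),
469--489.

\end{thebibliography}

\end{document}
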